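\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{{\bf R}}
\newcommand{\ep}{\epsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Mi}{M_\infty}

\numberwithin{equation}{section}

\title[Charged magnetic black branes]{Existence theory and low temperature entropy for charged magnetic black branes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the charged magnetic black branes of five-dimensional Einstein--Maxwell--Chern--Simons theory with a negative cosmological constant. D'Hoker and Kraus found these solutions numerically and predicted that they undergo a phase transition at zero temperature. We prove that the branes exist for every temperature, magnetic field, charge density and Chern--Simons coupling $k$. We also establish the transition. Above a critical density, the entropy of every brane stays bounded away from zero as the temperature $T$ tends to zero. Below that density the least entropy is asymptotically linear in $T$. At the critical density, for $k>3/4$, it is asymptotic to a multiple of $T^{1/3}$, and we determine the constant.
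\end{abstract}

\maketitle

\section{Introduction}

Gauge/gravity duality describes equilibrium states of certain strongly coupled gauge theories by black holes with planar horizons, known as black branes. The basic model for charged matter in a magnetic field was studied by D'Hoker and Kraus in \cite{DK1,DK2,DK3,DK4}; see \cite{DK5} for a review. Its field equations are
\begin{subequations}\label{EMCS}
\begin{gather}
\mathrm{Ric}_{\mu\nu}=-4g_{\mu\nu}+2F_{\mu\alpha}F_\nu{}^{\alpha}-\tfrac13F_{\alpha\beta}F^{\alpha\beta}g_{\mu\nu},\\
dF=0,\qquad d*F+kF\wedge F=0.
\end{gather}
\end{subequations}
Here $g$ is a Lorentzian metric in dimension five, $F$ is the Maxwell field, and $k\ge0$ is the Chern--Simons coupling. The value $k=2/\sqrt3$ gives minimal gauged supergravity, which describes a sector of $\mathcal N=4$ super Yang--Mills theory. The magnetic branes of \eqref{EMCS} serve as backgrounds in work on chiral transport and on quantum criticality; see, for example, \cite{AKKLW,ZLLL}.

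\subsection{The Magnetic Brane Problem}

We look for solutions on $\{r>0\}\times\R^4$ of the form
\begin{equation}\label{ansatz}
\begin{gathered}
g=dr^2-(\eta^0)^2+(\eta^3)^2+X(dx_1^2+dx_2^2),\\
F=dr\wedge(E\eta^0+P\eta^3)+B\,dx_1\wedge dx_2,\\
\eta^0=N(dt+L\,dx_3),\qquad \eta^3=R\,dx_3.
\end{gathered}
\end{equation}
The constant $B$ is the magnetic field. The other coefficients depend only on $r$, and $N,R,X$ are positive.

\begin{definition}
A \emph{brane} is a solution of \eqref{EMCS} of the form \eqref{ansatz} with the following properties.
\begin{enumerate}
\item At $r=0$, the functions $R,X,L,E$ have smooth even extensions and $N,P$ have smooth odd extensions. Moreover $N'(0)$, $R(0)$ and $X(0)$ are positive.
\item As $r\to\infty$, the quantities $N'/N$, $R'/R$, $X'/(2X)$, $N^2/X$ and $R^2/X$ tend to $1$, and $L,E,P$ tend to $0$.
\end{enumerate}
Its temperature, entropy density and charge density are
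\[
T=\frac{N'(0)}{2\pi},\qquad s=\frac{R(0)X(0)}4,\qquad \rho=\lim_{r\to\infty}RXE.
\]
\end{definition}

The first condition makes $r=0$ a smooth nondegenerate Killing horizon generated by $\partial_t$. The second makes $g$ asymptotic to $\mathrm{AdS}_5$, with the Minkowski metric on the boundary. The normalizations agree with those of \cite{DK4}. A dilation of $(t,x_1,x_2,x_3)$ acts by
\begin{equation}\label{scaling}
(T,B,\rho,s)\mapsto(\mu T,\mu^2B,\mu^3\rho,\mu^3s),\qquad\mu>0.
\end{equation}

\subsection{Predicted Properties of the Branes}

For $B=0$ the branes are the explicit Reissner--Nordstr\"om solutions. If $\rho\neq0$, their entropy has a positive limit as $T\to0$, in conflict with the third law of thermodynamics. The question raised in \cite{DK2} is whether a magnetic field removes this residual entropy.

For $B\ne0$ the branes have been computed by numerical shooting from the horizon \cite{DK1,DK2,DK3} and by spectral methods \cite{ZLLL}. Take $B=1$. The computations, together with the matched asymptotic expansions of \cite{DK4}, indicate that there is a critical density $\rho_c$, which is positive exactly when $k>1/2$. As $T\to0$, the entropy is predicted to remain positive if $|\rho|>\rho_c$, and to vanish linearly if $|\rho|<\rho_c$. At $|\rho|=\rho_c$ it is predicted to vanish like $T^{1/3}$ when $k>3/4$. In \cite{DK4}, $\rho_c$ is expressed as an integral over the uncharged zero temperature solution, which is itself obtained numerically.

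Rigorous constructions of stationary black holes for \eqref{EMCS} were given by Chru\'sciel, Delay and Klinger \cite{CDK}. They use the implicit function theorem, and so require the Maxwell field to be small. The regime above is far from perturbative, since $B/T^2\to\infty$. We know of no earlier proof that the branes exist in this regime, even for $\rho=0$, nor of a proof of any of the three predictions.

\subsection{Main Results}

Our first result settles the existence question.

\begin{theorem}\label{t:exist}
Let $k\ge0$. For every $T>0$ and all $B,\rho\in\R$, there is a brane with temperature $T$, magnetic field $B$ and charge density $\rho$. The set of such branes is compact.
\end{theorem}

Compactness refers to the parametrization by horizon data in Section \ref{s:exist}. By \eqref{scaling} and a reflection, the case $B\neq0$ reduces to $B=1$. Let $s_{\min}(T,\rho)$ be the least entropy density among branes with $B=1$ and the given $T$ and $\rho$. The constants $\rho_c=\rho_c(k)$ and $\Gamma=\Gamma(k)$ below are given by \eqref{rhoc} and \eqref{Gamma}. We have $\rho_c=0$ for $k\le1/2$, $0<\rho_c<\infty$ for $k>1/2$, and $0<\Gamma<\infty$ for $k>3/4$.

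\begin{theorem}\label{t:phase}
Fix $k\ge0$ and $\rho\in\R$, and let $T\to0$.
\begin{enumerate}
\item If $|\rho|>\rho_c$, then $\liminf s_{\min}(T,\rho)>0$.
\item If $|\rho|<\rho_c$, then
\[
s_{\min}(T,\rho)\sim\frac{\pi T}{6(1-\rho^2/\rho_c^2)}.
\]
\item If $|\rho|=\rho_c$ and $k>3/4$, then
\[
s_{\min}(T,\rho)\sim\Big(\frac{\pi T}{6\Gamma}\Big)^{1/3}.
\]
\end{enumerate}
The laws in (2) and (3) hold along every family of branes with $B=1$ and density $\rho$ whose entropy tends to zero with $T$.
\end{theorem}

We also obtain the equation of state near the critical point. All parts of these theorems apply to the supergravity coupling $k=2/\sqrt3$.

\begin{theorem}\label{t:state}
Let $k>3/4$, and consider any sequence of branes with $B=1$, $T\to0$ and $s\to0$. If $k\le1$, assume also that $|\rho|\le\rho_c$. Then
\begin{equation}\label{state}
1-\frac{\rho^2}{\rho_c^2}=\frac{\pi T}{6s}-\Gamma s^2+o\Big(\frac Ts+s^2\Big).
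\end{equation}
If $k>1$, then as $(T,|\rho|)\to(0,\rho_c)$ in any manner, $s_{\min}(T,\rho)$ is asymptotic to the positive root of
\[
\Gamma s^3+(1-\rho^2/\rho_c^2)\,s=\pi T/6.
\]
\end{theorem}

The value of $\rho_c$, the coefficient of the linear law and the cubic form of the equation of state are as predicted in \cite{DK4}. The constant $\Gamma$ differs from the one predicted there; see Section \ref{s:discussion}. We do not prove that a brane is determined by $(T,B,\rho)$, which is why the results are stated for $s_{\min}$.

\subsection{Outline}
Section \ref{s:exist} reduces \eqref{EMCS} to a shooting problem and proves Theorem \ref{t:exist} by a degree argument. Section \ref{s:low} treats low temperatures and proves Theorems \ref{t:phase} and \ref{t:state}. Section \ref{s:discussion} compares the results with the predictions and lists what remains open.

\section{Existence}\label{s:exist}

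Throughout, $c$ and $C$ are positive constants that may depend on $k$ but not on the solution. We write $A_1\asymp A_2$ if $cA_2\le A_1\le CA_2$.

\subsection{Reformulation of \eqref{EMCS} as a Shooting Problem}

Set
\begin{gather*}
n=\frac{N'}N,\quad w=\frac{R'}R,\quad v=\frac{X'}{2X},\quad \omega=\frac{NL'}{2R},\quad b=\frac BX,\quad\kappa=2kb,\\
h=\tfrac12(n+w),\quad H=2h+2v,\quad u=2h+v,\quad\cE=E^2-P^2,\\
D=NR,\quad f=N/R,\quad a=RX,\quad\Omega=DX.
\end{gather*}
Thus $\Omega'=H\Omega$. The level sets of $r$ are flat. In the coframe of \eqref{ansatz}, their shape operator $S$ is the direct sum of
$\left(\begin{smallmatrix}n&\omega\\-\omega&w\end{smallmatrix}\right)$
and $v$ times the identity of the $(x_1,x_2)$ plane. The tangential part of the Ricci endomorphism is $-\nabla_rS-HS$, and the mixed Einstein equations hold identically.

With the appropriate orientation, the Maxwell equation reads
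\[
\big(X(P\eta^0+E\eta^3)\big)'=2kB(E\eta^0+P\eta^3).
\]
Its $\eta^0$ component and the off-diagonal Einstein equation are
\[
(NXP)'=2kBNE,\qquad(N^2X\omega)'=2N^2XEP.
\]
Put $\phi=N^{-1}\int_0^rNE$. Integrating from the horizon gives
\begin{equation}\label{Pomega}
P=\kappa\phi,\qquad\omega=\kappa\phi^2.
\end{equation}
The remaining equations form an autonomous polynomial system for $(n,w,v,\phi,b,E)$,
\begin{subequations}\label{ODE}
\begin{align}
n'+Hn&=4+\tfrac23(b^2-\cE)+2E^2-2\omega^2,\\
w'+Hw&=4+\tfrac23(b^2-\cE)-2P^2+2\omega^2,\\
v'+Hv&=4-\tfrac43b^2-\tfrac23\cE,\label{veq}\\
E'+(w+2v)E&=(\kappa-2\omega)P,\label{Eeq}\\
\phi'=E-n\phi,&\qquad b'=-2vb,
\end{align}
\end{subequations}
together with the Gauss constraint
\begin{equation}\label{con}
h^2+4hv+v^2+b^2+\cE=6+\sigma^2,\qquad\sigma^2:=\tfrac14(n-w)^2-\omega^2.
\end{equation}
We will often use the following combinations of \eqref{ODE}:
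\begin{equation}\label{combo}
\begin{aligned}
h'+Hh&=4+\tfrac23b^2+\tfrac13\cE,&\qquad u'+Hu&=12,\\
H'+H^2&=16-\tfrac43b^2-\tfrac23\cE,&(h-v)'+H(h-v)&=2b^2+\cE.
\end{aligned}
\end{equation}
The first integrals \eqref{Pomega} and \eqref{theta} below, and the equation for $u$, appear in other coordinates in \cite[Section 2.2]{DK4}. As in the numerical work \cite{DK2,DK3}, our shooting parameter is
\[
y=(b(0),E(0)).
\]

\begin{lemma}\label{l:local}
For each $y\in\R^2$, \eqref{ODE} has a unique local solution for which $n-1/r$, $w$, $v$, $\phi$ tend to zero and $(b,E)\to y$ as $r\to0$. It depends continuously on $y$, satisfies \eqref{con}, and defines a solution of \eqref{EMCS} with a regular horizon. There is $r_0>0$ such that, for $|y|\le\sqrt6$, the solution exists on $(0,r_0]$ and $(n-1/r,w,v,\phi,b,E)$ is uniformly bounded there.
\end{lemma}

\begin{proof}
For $Z=(n-1/r,w,v,\phi,b,E)$ the system takes the form $Z'+r^{-1}\Lambda Z=\mathcal N(Z)$. Here $\mathcal N$ is a polynomial map, $\Lambda$ is diagonalizable with eigenvalues $2,1,1,1,0,0$, and $\Lambda Z(0)=0$. Equivalently,
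\[
Z(r)=Z(0)+r\int_0^1\tau^\Lambda\mathcal N(Z(\tau r))\,d\tau.
\]
The right side is a contraction on a ball of continuous functions on a short interval, and also on a ball of holomorphic functions on a small disc. This holds locally uniformly in $y$. By uniqueness, $n,w,v,\phi$ are odd and $b,E$ are even. The functions $N,R,X,L$ are recovered by integration and have the required parity.

Finally, the difference of the two sides of \eqref{con} is bounded near $r=0$. By the Bianchi identity, its product with $\Omega^2$ is constant. Since $\Omega(0)=0$, it vanishes.
\end{proof}

The system is invariant under $b\mapsto-b$ and under $(E,\phi)\mapsto(-E,-\phi)$. In proving estimates we may therefore assume that $b(0)\ge0$ and $E(0)\ge0$.

\subsection{A Priori Estimates}

Define
\[
\theta=\tfrac12N'(0)a(0),\qquad\vt=\theta/\Omega,\qquad M=a^2(\cE+2\kappa\vt)=a^2\cE+4kB\theta/f.
\]
For a brane, $\theta=4\pi Ts$. Note that $\vt(r_0)\asymp1$ for $|y|\le\sqrt6$.

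\begin{lemma}\label{l:sign}
On the interval of existence we have $h>v$, $0\le\phi<1$, $0\le P\le E$, and
\begin{equation}\label{theta}
\tfrac12(n-w)=\vt+\phi E,\qquad\sigma^2=\vt^2+2\vt\phi E+\phi^2\cE.
\end{equation}
The functions $f$ and $a^2\cE$ are nondecreasing, and
\begin{equation}\label{Meq}
M'=-4\kappa\vt a^2\big(\vt+\phi(E-P)\big),\qquad-2\vt M\le M'\le0.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{ODE}, both $\frac12\Omega(n-w)$ and $\Omega\phi E$ have derivative $\Omega(E^2+P^2-2\omega^2)$. Their values at $r=0$ are $\theta$ and $0$. This gives \eqref{theta}. Next,
\[
(aE)'=a(\kappa-2\omega)P,\qquad(aP)'=a\big(\kappa E-(n-w)P\big),
\]
so that $(a^2\cE)'=4\vt a^2P^2\ge0$.

If $E(0)=0$, then $E=\phi=0$ by uniqueness. Otherwise $\cE>0$ throughout, so $E>0$ and $\phi>0$. In both cases \eqref{combo} gives $h>0$ and $h>v$. The equation $\phi'=E(1-\phi^2)-(h+\vt)\phi$ then shows that $\phi<1$.

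The formula for $M'$ follows from $f'=2(\vt+\phi E)f$. The lower bound for $M'$ holds because $2\kappa\phi(E-P)=2P(E-P)\le\cE$.
\end{proof}

From now on $\sigma$ denotes the positive square root of $\sigma^2$. The next proof combines Raychaudhuri's focusing argument with a Riccati comparison of the kind used by Wald \cite{Wald} for homogeneous cosmologies.

\begin{lemma}\label{l:bounds}
Suppose that the solution exists for all $r>0$. Then $|y|\le\sqrt6$ and
\[
1\le h\le H\le4\coth4r.
\]
On $[r_0,\infty)$, all of $n,w,v,\phi,b,E$ are bounded by an absolute constant, and $\vt\le Ce^{-r}$. For a brane we also have $b<\sqrt3$.
\end{lemma}

\begin{proof}
From \eqref{ODE} and \eqref{theta},
\[
\sigma(\sigma'+H\sigma)=\vt(E^2+P^2)+\phi E\cE\ge(\vt+\phi E)\cE\ge\sigma\cE.
\]
Hence $z=h+2v-\sigma$ satisfies $z'+Hz\le2(6-b^2-\cE)$. By \eqref{con} this can be written as
\[
z'\le(h+\sigma)z-(h-\sigma)^2-2v^2\le(h+\sigma)z-\tfrac13z^2.
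\]
If $z$ were negative somewhere, it would blow up at a finite radius. Therefore $\sigma\le h+2v$. It follows that $|v|\le h$ and $h+\sigma\le H$, and \eqref{con} gives $b^2+\cE\le6+3v^2$. At $r=0$ this says that $|y|\le\sqrt6$.

The inequality $H'+H^2\le16$ gives $H\le4\coth4r$. Then $(h\sinh4r)'\ge4\sinh4r$, and since $h\sim1/(2r)$ at the horizon, $h\ge\coth2r\ge1$. The bounds on $[r_0,\infty)$ now follow from $E^2=\cE+\kappa^2\phi^2$, \eqref{theta} and $\vt'=-H\vt$.

For a brane $X\to\infty$, so $X$ attains its minimum. There $v=0$ and $v'\ge0$, and \eqref{veq} gives $2b^2+\cE\le6$. This includes a minimum at $r=0$, where the left side of \eqref{veq} equals $2v'(0)$. Suppose that $b=\sqrt3$ at this point. Then $\cE=0$ there, so $E\equiv0$, and uniqueness gives $(b,v)\equiv(\sqrt3,0)$. This contradicts $X\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{t:exist}}\label{s:degree}

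The point $(n,w,v,\phi,b,E)=(1,1,1,0,0,0)$ is a sink of \eqref{ODE}, with eigenvalues $-8,-4,-4,-1,-2,-3$. Let $\cG$ be the set of $y$ whose solution converges to it. Then $\cG$ is open, and the convergence is exponential, locally uniformly in $y\in\cG$.

For $y\in\cG$, the functions $e^{-r}N$, $e^{-r}R$ and $e^{-2r}X$ have positive limits, and $L$ converges. A linear change of $(t,x_1,x_2,x_3)$ therefore produces a brane, unique up to \eqref{scaling}. Every brane arises in this way. By \eqref{Eeq} we have $(aE)'=O(e^{-r})$, and also $aP=2kBf^{-1}\int_0^rNE$. Hence
\[
\rho=\lim aE\qquad\text{and}\qquad j:=\lim aP
\]
exist, and $|j|\le|\rho|$. The function $s/T^3$ and the shooting map
\[
\cF:\cG\to\R^2,\qquad\cF(y)=(B/T^2,\rho/T^3),
\]
are continuous.

Any global solution with $b\to0$ and $\cE\to0$ has $y\in\cG$. Indeed $E\to0$, and then $\phi\to0$ because $n\ge1$. By \eqref{theta} and \eqref{combo}, $n-w\to0$, $h-v\to0$ and $H\to4$. In particular $0\in\cG$; this is the Schwarzschild brane, with $H=4\coth4r$.

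We claim that $\cF$ is proper. Let $y_i\in\cG$ with $\cF(y_i)$ bounded, and scale the branes so that $T=1$. By Lemma \ref{l:bounds} we may assume that $y_i\to y$, and the solution with data $y$ is global. For each of the branes, $N\ge ce^r$ on $[r_0,\infty)$, since $n\ge1$. The functions $N^2/X$ and $f$ increase to $1$, so $X\ge N^2$ and $a\ge N^3$. Also $a^2\cE\le\rho^2$. Consequently
\[
|b|\le C|B|e^{-2r},\qquad\cE\le C\rho^2e^{-6r}\qquad(r\ge r_0).
\]
These bounds are uniform in $i$ and pass to the limit. Thus $y\in\cG$, which proves the claim.

The Brouwer degree $\deg(\cF,\cG,p)$ is therefore defined for all $p\in\R^2$ and is independent of $p$; see \cite[Chapter 1]{Deimling}. The field $B$ has the sign of $b(0)$. By Lemma \ref{l:sign}, $\rho$ has the sign of $E(0)$. Thus $y\cdot\cF(y)>0$ for $y\ne0$, and the degree at $p=0$ equals $1$. Hence $\cF$ is onto and has compact fibers. Together with \eqref{scaling}, this proves the theorem. \qed

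\section{Low Temperature}\label{s:low}

If $k=0$, then $aE$ is constant, and $|\rho|=4s|E(0)|\le4\sqrt6\,s$. This proves Theorem \ref{t:phase} for $k=0$. In the rest of this section
\[
k>0,\qquad B=1,\qquad\rho\ge0,\qquad T\le1.
\]
We use the two parameters
\[
\Mi=\lim_{r\to\infty}M=\rho^2-j^2+4k\theta,\qquad\ep=\frac{4k\theta}{\Mi}\in(0,1].
\]
Lemma \ref{l:compare} below shows that $\Mi\asymp s^2$, and hence that $\ep\asymp T/s$. We call a sequence of branes \emph{cold} if $T\to0$ and $s\to0$. We suppress its index, and $o(1)$ refers to the limit along the sequence.

\begin{proposition}\label{p:upper}
Every cold sequence satisfies $\limsup\rho\le\rho_c$.
\end{proposition}

\begin{proposition}\label{p:state}
Let $k>1/2$. Every cold sequence has the following properties.
\begin{enumerate}
\item $1-\rho^2/\rho_c^2=\ep+o(1)$.
\item If $k>3/4$, then $1-\rho^2/\rho_c^2=\ep-\frac{\Gamma}{96k}\Mi+o(\ep+\Mi)$.
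\item Suppose that $k>1$, or that $k>3/4$ and $\rho\le\rho_c$, or that $\limsup\rho<\rho_c$. Then
\begin{equation}\label{thermo}
\ep\sim\frac{\pi T}{6s},\qquad\Mi\sim96ks^2.
\end{equation}
\end{enumerate}
\end{proposition}

We first construct the uncharged zero temperature solution and compare a general brane with it. We then prove the two propositions and deduce the theorems.

\subsection{The Zero Temperature Background}

Consider solutions of \eqref{ODE} and \eqref{con} with $E=\phi=0$, $n=w=h$ and $h+2v>0$. They are governed by the planar system
\begin{equation}\label{planar}
b'=-2vb,\qquad v'=4-\tfrac43b^2-Hv,\qquad h=\sqrt{6-b^2+3v^2}-2v.
\end{equation}
The point $(b,v)=(\sqrt3,0)$, at which $h=\sqrt3$, represents $\mathrm{AdS}_3\times\R^2$. It is a saddle with unstable eigenvalue $\gamma=\sqrt{19}-\sqrt3$. The \emph{background} is the branch of its unstable manifold on which $b<\sqrt3$. This is the solution computed in \cite{DK1}.

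We will use the following elementary fact.
\begin{itemize}
\item[($*$)] If $p$ is bounded near $-\infty$ and $p'+Ap>0$, where $A$ has a positive limit at $-\infty$, then $p>0$.
\end{itemize}

\begin{lemma}\label{l:background}
The background exists for all $r\in\R$, and $(b,h,v)\to(0,1,1)$ exponentially as $r\to\infty$. Along it, $0<v<h$, $v'>0$ and $u'<0$. The ratio $u'/v$ has a negative limit at $-\infty$.
\end{lemma}

\begin{proof}
Since $v'>0$ whenever $v=0$ and $b<\sqrt3$, we have $v>0$, and $b$ decreases. By \eqref{combo} and ($*$), $h>v$. The constraint then bounds $h$ and $v$, so the solution is global. By \eqref{planar}, $\liminf_{r\to\infty}v>0$. Thus $b\to0$ exponentially, and so does $h-v$. The constraint gives $h,v\to1$.

Near $-\infty$ we have $v'\sim\gamma v>0$. At a zero of $v'$,
\[
H'=\frac{4b^2v}{h+2v}<\tfrac43b^2,\qquad v''=\big(\tfrac{16}3b^2-H'\big)v>0.
\]
So $v'$ has no first zero. Differentiating $u'=12-u(u+v)$ gives $u''+(H+u)u'=-uv'$, and ($*$) yields $u'<0$. Linearizing at the saddle gives $u'/v\to-2\sqrt3\gamma/(\gamma+4\sqrt3)$.
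\end{proof}

Normalize the background by $X=1/b$ and $D/X\to1$, and mark its quantities with a subscript $0$. They can be regarded as functions of
\[
V=\tfrac12\log X\in(V_*,\infty),\qquad V_*=-\tfrac14\log3.
\]
Put $\chi=(12-u_0^2)/v_0=u_0+du_0/dV$. By Lemma \ref{l:background}, $0\le\chi<u_0$, and $u_0-\chi$ is bounded away from zero for bounded $V$. From \eqref{con} and \eqref{combo},
\begin{equation}\label{bgid}
h_0'+2h_0v_0=\tfrac23\chi v_0,\qquad v_0'+2v_0^2=\big(u_0-\tfrac13\chi\big)v_0.
\end{equation}

The critical density of \cite{DK4} is defined by an integral along the background:
\begin{equation}\label{rhoc}
\frac1{\rho_c^2}=\frac1k\int_{-\infty}^\infty\exp\Big(-2\int_r^\infty\kappa\Big)\frac{dr}{\Omega_0}.
\end{equation}
Near $-\infty$ the integrand is comparable to $e^{2\sqrt3(2k-1)r}$. Thus $\rho_c>0$ exactly when $k>1/2$. We set $\rho_c(0)=0$.

For $k>1/2$, define
\begin{gather*}
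\psi(r)=4kD_0(r)\int_{-\infty}^r\exp\Big(-2\int_{\tilde r}^r\kappa\Big)\frac{d\tilde r}{\Omega_0(\tilde r)},\\
\lambda=\frac1{2\psi}\frac{d\psi}{dV},\qquad f_c(r)=\exp\Big(-2\int_r^\infty\frac\kappa\psi\Big).
\end{gather*}
Then $\psi\to2k/(2k-1)$ exponentially at $-\infty$, and $\psi/D_0\to4k^2/\rho_c^2$ at $+\infty$. In particular $\psi\asymp X$. Differentiating $\psi$ gives
\begin{equation}\label{psieq}
\lambda v_0=h_0-\kappa+\kappa/\psi.
\end{equation}

\begin{lemma}\label{l:lambda}
We have $0<\lambda<1$, and along the background
\begin{equation}\label{lambdaeq}
\lambda'+\big(2\kappa/\psi+u_0-\tfrac13\chi\big)\lambda=\tfrac23\chi.
\end{equation}
\end{lemma}

\begin{proof}
Let $p=\lambda v_0$ and $A=2v_0+2\kappa/\psi$. By \eqref{psieq}, $p$ is bounded. Using \eqref{bgid},
\[
p'+Ap=\tfrac23\chi v_0>0,\qquad(v_0-p)'+A(v_0-p)=(u_0-\chi+2\kappa/\psi)v_0>0.
\]
The bounds follow from ($*$). The first equation and \eqref{bgid} give \eqref{lambdaeq}.
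\end{proof}

For $k>3/4$ we set
\begin{equation}\label{Gamma}
\Gamma=\frac{48k}{\rho_c^2}+16\int_{-\infty}^\infty(1-\lambda)(5+\lambda)\frac{f_c^2}{\Omega_0}\,dr.
\end{equation}
By \eqref{lambdaeq}, $\lambda$ has a limit less than $1$ at $-\infty$. The integrand is therefore positive, and is comparable to $e^{2\sqrt3(4k-3)r}$ near $-\infty$. Hence $0<\Gamma<\infty$.

\subsection{Comparison with the Background}

A brane has $V>V_*$ by Lemma \ref{l:bounds}. We may therefore evaluate the background functions at its value $V(r)$, whether or not $V$ is monotone. Set
\[
\delta h=h-h_0(V),\quad\delta v=v-v_0(V),\quad\xi=u-u_0(V),\quad\Delta=\sigma^2-\cE.
\]

\begin{lemma}\label{l:compare}
We have $\Mi\asymp s^2$ and $s\le C(\rho+T)$. On $[r_0,\infty)$,
\begin{gather}
\Omega(X\cE+4k\vt)=fM\asymp f\Mi,\label{size}\\
(\Omega\xi)'=-\cA\,\Omega\xi-\cB\,\Omega\Delta,\label{xieq}
\end{gather}
where
\[
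\cB=\frac{2\chi}{3(h+h_0)},\qquad\cA=u_0+\chi-\cB(u+u_0)\ge u_0-\chi>0.
\]
Furthermore, on the same interval,
\begin{gather}
|\delta h|+|\delta v|\le C(|\xi|+|\Delta|),\qquad|\Delta|\le C(\cE+\vt),\label{alg}\\
|\delta h|+|\delta v|\le C(\Mi/\Omega)^{1/2}.\label{crude}
\end{gather}
\end{lemma}

\begin{proof}
The equality in \eqref{size} is the definition of $M$. Since $\int_{r_0}^\infty\vt\le C$, \eqref{Meq} gives $M\asymp\Mi$. We have $|\cF(y)|\ge T^{-2}\ge1$ and $\cF(0)=0$, so $|y|\ge c$. At $r_0$ we have $a\asymp s$, $\vt\asymp1$, $b\asymp b(0)$ and $cE(0)^2\le\cE\le C$. Hence $M(r_0)\asymp s^2$. The bound on $s$ follows from $\Mi\le\rho^2+16\pi kTs$.

The constraint reads $u^2-3h^2=6-b^2+\Delta$. Subtracting the background constraint at the same $V$ gives
\begin{equation}\label{dh}
3(h+h_0)\delta h=(u+u_0)\xi-\Delta,\qquad\delta v=\xi-2\delta h.
\end{equation}
With \eqref{theta}, this proves \eqref{alg}. Next,
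\[
\xi'=12-u(u+v)-v(\chi-u_0)=-(H+u_0)\xi-\chi\,\delta v.
\]
Substituting \eqref{dh} gives \eqref{xieq}. The bound on $\cA$ holds because $u<3h$ and $u_0<3h_0$.

Finally, $|\Delta|\le C\min(1,\Mi/\Omega)\le C(\Mi/\Omega)^{1/2}$ and $\Omega(r_0)\le C\theta\le C\Mi$. Integrating \eqref{xieq} and using $\Omega'\ge\Omega$, we obtain $\Omega|\xi|\le C(\Mi\Omega)^{1/2}$. This proves \eqref{crude}.
\end{proof}

The electric field will be followed through the variable $q=\phi E/\kappa$. By \eqref{ODE} and \eqref{theta},
\begin{equation}\label{qf}
f'=2(\vt+\kappa q)f,\qquad(qf)'=2(\kappa-h+\vt)qf+fW/\kappa,
\end{equation}
where
\[
W=(E-P)^2+2\phi^2\cE,\qquad0\le W\le3\cE.
\]
Also $qfD=(aE)(aP)f^2/(4k^2)$, which tends to $\rho j/(4k^2)$ as $r\to\infty$.

\subsection{Proof of Proposition \ref{p:upper}}\label{s:outer}

Along a cold sequence $\Mi\to0$. Fix $V_1>V_*$, and let $\hat r>r_0$ be the radius at which $\Omega=\Mi^{1/2}$. By \eqref{crude}, both the supremum and the integral of $|\delta h|+|\delta v|$ over $[\hat r,\infty)$ tend to zero.

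Let $[r_2,\infty)$ be the largest half-line in $[\hat r,\infty)$ on which $V\ge V_1$. On it we have $v_0\ge v_0(V_1)>0$ and
\[
\big(\log(D/D_0(V))\big)'=2\delta h-2(h_0/v_0)\delta v.
\]
Integrating from infinity, we find that
\begin{equation}\label{outer}
D/D_0(V)\to1,\qquad v/v_0(V)\to1,\qquad\text{uniformly on }[r_2,\infty).
\end{equation}
In particular $\Omega(r_2)$ is bounded away from zero. Hence eventually $r_2>\hat r$ and $V(r_2)=V_1$.

By \eqref{qf}, $(qfD)'=2(\kappa+\vt)qfD+fDW/\kappa$. By \eqref{size}, the last term is at most $C\Mi/X$, and $\int_{r_2}^\infty\vt=O(\Mi)$. Therefore
\begin{equation}\label{qfD}
qfD=\frac{\rho j}{4k^2}\exp\Big(-2\int_r^\infty(\kappa+\vt)\Big)+O(\Mi)\qquad\text{on }[r_2,\infty).
\end{equation}
Since $0<f\le1$, the first equation in \eqref{qf} gives
\[
1\ge\int_{r_2}^\infty2\kappa qf\,dr=4k\int_{r_2}^\infty\frac{qfD}\Omega\,dr.
\]
Insert \eqref{qfD}, change variables to $V$, and pass to the limit using \eqref{outer}. Letting $V_1\downarrow V_*$ and comparing with \eqref{rhoc} gives $\limsup\rho j\le\rho_c^2$. This includes the case in which \eqref{rhoc} diverges. The proposition follows because $0\le\rho^2-\rho j\le\rho^2-j^2\le\Mi$. \qed

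\subsection{Proof of Proposition \ref{p:state}}

It suffices to prove each assertion along some subsequence of any given subsequence. By Proposition \ref{p:upper}, $\rho$ is bounded.

The proof rests on the function
\[
\Psi=f\,\big(1-\psi(V)q\big),\qquad\Psi(\infty)=1-\rho j/\rho_c^2.
\]
From \eqref{qf} and \eqref{psieq} we obtain the exact identity
\begin{equation}\label{Psi}
\Psi'=2\vt\Psi-J,\qquad J=\psi f\big[W/\kappa-2q(\delta h-\lambda\,\delta v)\big].
\end{equation}
We will integrate it outward from the inner end of a long region on which the geometry is close to $\mathrm{AdS}_3\times\R^2$.

\subsubsection{Estimates in the $\mathrm{AdS}_3$ region}

Let $\alpha=2\sqrt3+\nu$ and $\beta=2\sqrt3(2k-1)-\nu$. Choose $\nu>0$ so small that
\begin{equation}\label{rates}
\beta>0,\qquad2\beta>\alpha\ \text{ if }k>3/4,\qquad\beta>\alpha\ \text{ if }k>1.
\end{equation}
For a small $d>0$, let $r_1$ be the last radius at which $\cE+\vt=d$. Since $\vt(r_0)\ge c$ and $\vt'$ is bounded, $r_1\ge r_0+c$. Let $V_1$ and $r_2$ be as in Section \ref{s:outer}. By \eqref{size}, $\Omega(r_1)\le C\Mi/d\to0$. As $H$ is bounded and $\Omega(r_2)\asymp1$, it follows that
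\[
\ell:=r_2-r_1\to\infty.
\]

For $r\ge r_1$, \eqref{xieq} and \eqref{alg} give $|\delta h|+|\delta v|\le C(d+e^{r_1-r})$, with $C$ independent of $d$. Put $K=\log(1/d)$. If $d$ is small compared with $v_0(V_1)$, then $v>0$ at every $r\ge r_1+K$ with $V\ge V_1$. Hence $V\le V_1$ on $[r_1+K,r_2]$. We fix $V_1$ close to $V_*$, and then $d$ small, so that
\begin{equation}\label{throat}
V\le V_1,\qquad2h\le\alpha,\qquad2(\kappa-h)\ge\beta\qquad\text{on }[r_1+K,r_2].
\end{equation}
From now on, constants may depend on these choices.

Write $\tau=r_2-r$ and $f_1=f(r_1)$. On $[r_1,r_2]$ we have $X\asymp1$. By \eqref{qf}, \eqref{throat} and $\int_{r_0}^\infty\vt\le C$,
\begin{equation}\label{exp}
D\ge ce^{-\alpha\tau},\qquad qf\le Ce^{-\beta\tau},\qquad f\le C(f_1+e^{-\beta\tau}).
\end{equation}
Evaluating \eqref{size} at $r_1$ gives
\begin{equation}\label{atr1}
D(r_1)\asymp f_1\Mi,\qquad\ep\le Cf_1.
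\end{equation}
On $[r_1,r_2]$ we also have $\cA\ge c$ and $\Omega|\Delta|\le Cf\Mi$, and $f$ is increasing. Thus \eqref{xieq} and \eqref{atr1} improve \eqref{crude} to
\begin{equation}\label{fine}
\cE+|\xi|+|\delta h|+|\delta v|\le Cf\Mi/D\qquad\text{on }[r_1,r_2].
\end{equation}
Continuing the integration gives $\Omega|\xi|\le C\Mi(1+r-r_2)$ for $r\ge r_2$.

We now estimate $J$. Let $I_1$ be the part of $[r_1,r_2]$ on which $e^{-\beta\tau}\le f_1$, and let $I_2=[r_1,\infty)\setminus I_1$. On $I_1$ we have $f\le Cf_1$ and $D\ge D(r_1)e^{2(r-r_1)}$. Hence, by \eqref{atr1} and \eqref{fine},
\begin{equation}\label{J1}
|J|\le Cf_1\min\big(\cE+q,\ e^{-2(r-r_1)}\big)\qquad\text{on }I_1.
\end{equation}
On $I_2$, we use \eqref{exp} and \eqref{fine} for $r\le r_2$, and \eqref{size} and \eqref{qfD} for $r\ge r_2$. This gives
\begin{equation}\label{J2}
|J|\le\begin{cases}C\min\big(e^{-\beta\tau},\ \Mi e^{-(2\beta-\alpha)\tau}\big),&r\le r_2,\\[2pt]
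C\Mi(1+r-r_2)/X,&r\ge r_2.\end{cases}
\end{equation}

Integrating \eqref{Psi}, we have
\begin{equation}\label{split}
1-\rho j/\rho_c^2=S_1-S_2,
\end{equation}
where, with $\Theta(r)=\exp(2\int_r^\infty\vt)\le C$,
\[
S_1=\Theta(r_1)\Psi(r_1)-\int_{I_1}\Theta J\,dr,\qquad S_2=\int_{I_2}\Theta J\,dr.
\]
By \eqref{J1}, $S_1=O(f_1)$. By \eqref{J2} and dominated convergence, $S_2=o(1)$. If $k>3/4$, then $S_2=O(\Mi)$.

\subsubsection{The horizon term}

After passing to a subsequence, one of the following two cases occurs.

\emph{Case (i): $\cE(r_1)\to0$.} Then $\vt(r_1)\to d$, so $r_1$ is bounded. Since $a^2\cE$ is nondecreasing, $E(0)\to0$. We may assume that $y\to(b_*,0)$, where $b_*\le\sqrt3$. The solution with these data is global, and by \eqref{throat} it has $b\ge e^{-2V_1}$ for large $r$. If $b_*<\sqrt3$, then \eqref{veq} would give $v>0$ and $v'+Hv\ge c$, and so $b\to0$. Therefore $b_*=\sqrt3$. The limit is the product of $\R^2$ with the BTZ black hole \cite{BTZ}:
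\[
v=E=\phi=0,\qquad n=\sqrt3\coth\sqrt3r,\qquad w=\sqrt3\tanh\sqrt3r.
\]

In particular $\cE+q\to0$ locally uniformly, and \eqref{J1} gives $S_1\sim f_1\Theta(r_1)$. By \eqref{Meq}, $M'/M+2\vt\to0$ pointwise, and this function is dominated by $Ce^{-r}$. Hence
\[
\Mi\sim\frac{M(r_1)}{\Theta(r_1)}\sim\frac{4k\theta}{f_1\Theta(r_1)},
\]
which says that $\ep\sim f_1\Theta(r_1)$.

The function $R(0)f/N'(0)$ converges locally uniformly to $3^{-1/2}\tanh\sqrt3r$. On the limit solution $f'=2\vt f$, so $\Theta$ converges to $\coth\sqrt3r$. Therefore $f_1\Theta(r_1)\sim N'(0)/(\sqrt3R(0))$. Since $N'(0)=2\pi T$ and $R(0)=4s/X(0)\sim4\sqrt3s$, we conclude that
\[
S_1\sim\ep\sim\frac{\pi T}{6s}.
\]
As $\ep\Mi=16\pi kTs$, \eqref{thermo} holds in this case.

\emph{Case (ii): $\cE(r_1)\ge c$.} Since $E'$ is bounded, $E$ is bounded below on an interval of fixed length ending at $r_1$. The equation for $\phi$ then bounds $\phi(r_1)$, and hence $q(r_1)$, away from zero. By \eqref{exp} and \eqref{atr1},
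\[
f_1\le Ce^{-\beta\ell},\qquad\Mi\ge ce^{(\beta-\alpha)\ell}.
\]
Because $\Mi\to0$, \eqref{rates} shows that this case requires $k\le1$. Both $S_1$ and $\ep$ are $O(f_1)$, so they tend to zero. If $k>3/4$ they are $o(\Mi)$, since $f_1/\Mi\le Ce^{-(2\beta-\alpha)\ell}$.

In both cases we have shown that
\begin{equation}\label{S1}
S_1=\ep+o(1),\qquad\text{and}\qquad S_1=\ep+o(\ep+\Mi)\ \text{ if }k>3/4.
\end{equation}
Since $0\le\rho^2-\rho j\le\Mi$, assertion (1) follows from \eqref{split}.

\subsubsection{The second order term}

Let $k>3/4$. If $\ep$ is bounded away from zero, (2) follows from (1). We may therefore assume that $\ep\to0$. Then $f_1\to0$, and $\rho$ and $j$ tend to $\rho_c$. Thus
\begin{equation}\label{rhoj}
\rho^2-\rho j=\frac{\rho}{\rho+j}(1-\ep)\Mi=\big(\tfrac12+o(1)\big)\Mi.
\end{equation}

It remains to find the limit of $S_2/\Mi$. Translate $r$ so that $r_2=0$. Since $V'=v_0(V)+\delta v$, \eqref{crude} and \eqref{outer} show that $V,h,v,D$ converge to the background, locally uniformly on $\R$. Also $\Theta\to1$ and $M/\Mi\to1$, and \eqref{qfD} holds on every fixed half-line.

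By \eqref{psieq}, the function $D_0f_c/\psi$ has logarithmic derivative $2\kappa$. Its limit at infinity is $\rho_c^2/(4k^2)$. Comparing with \eqref{qfD}, we see that $qf\to f_c/\psi$. Integrating the first equation of \eqref{qf} from infinity gives $f\to f_c$. Hence $q\to1/\psi$. Since $\cE\to0$, we also have $\phi^2\to1/\psi$.

Put $G=f_c/(2k\Omega_0)$. From \eqref{size}, \eqref{theta} and \eqref{psieq},
\[
\frac\vt\Mi\to0,\qquad\frac{\cE}{\kappa\Mi}\to G,\qquad\frac W{\kappa\Mi}\to\frac{2G}\psi,\qquad\frac\Delta\Mi\to-(h_0-\lambda v_0)G.
\]
In the third limit we used $(E-P)^2=\cE^2/(E+P)^2=O(\Mi^2)$.

By \eqref{xieq} and \eqref{fine}, a subsequence of $\xi/\Mi$ converges locally uniformly to a function $\hat\xi$ which satisfies
\[
(\Omega_0\hat\xi)'=-\cA_0\Omega_0\hat\xi+\cB_0(h_0-\lambda v_0)\Omega_0G,\qquad\lim_{r\to-\infty}\Omega_0\hat\xi=0.
\]
Here $\cB_0=\chi/(3h_0)$ and $\cA_0=u_0+\chi-2\cB_0u_0$. This problem has at most one solution, because $\cA_0\ge0$. Since $\cA_0+2\cB_0v_0=u_0-\chi/3$, equation \eqref{lambdaeq} says precisely that $\lambda G/2$ is a solution. Therefore $\hat\xi=\lambda G/2$.

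Now \eqref{dh} and \eqref{Psi} give
\[
\frac{\delta h}\Mi\to\frac{1+2\lambda}6G,\qquad\frac{\delta v}\Mi\to-\frac{2+\lambda}6G,\qquad\frac J\Mi\to\frac{(1-\lambda)(5+\lambda)}3f_cG.
\]
Each fixed $r$ eventually lies in $I_2$, because $f_1\to0$. By \eqref{J2} and dominated convergence,
\[
\frac{S_2}\Mi\to\frac1{6k}\int_{-\infty}^\infty(1-\lambda)(5+\lambda)\frac{f_c^2}{\Omega_0}\,dr.
\]
Combining this with \eqref{split}, \eqref{S1}, \eqref{rhoj} and \eqref{Gamma} proves (2).

Finally, each hypothesis in (3) excludes Case (ii). That case requires $k\le1$. By (1), it forces $\rho\to\rho_c$. If $k>3/4$, then by (2) it forces $\rho>\rho_c$ eventually. So Case (i) occurs, and \eqref{thermo} holds. \qed

\subsection{Proof of Theorems \ref{t:phase} and \ref{t:state}}

Proposition \ref{p:upper} gives Theorem \ref{t:phase}(1). Proposition \ref{p:state} gives \eqref{state}, and it gives the laws of Theorem \ref{t:phase}(2) and (3) along every cold sequence. It remains to produce branes of small entropy.

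Let $k>1/2$ and $0<\rho_1<\rho_c$. Proposition \ref{p:state}(1) applies to every cold sequence. Hence $T/s\ge c$ for all branes with $|\rho|\le\rho_1$ and with $T$ and $s$ sufficiently small. Consequently, for each small $s_0>0$ there is $T_0>0$ such that
\begin{equation}\label{gap}
\text{no brane with $T\le T_0$ and $|\rho|\le\rho_1$ has $s=s_0$.}
\end{equation}
If $k>3/4$, Proposition \ref{p:state}(2) gives in the same way
\[
1-\rho^2/\rho_c^2\le CT/s-cs^2
\]
for small $T$ and $s$. In that case, for each small $s_0$, \eqref{gap} holds with some $\rho_1>\rho_c$.

Let $\mathcal U\subset\cG$ be the open set of data with $b(0)>0$ whose brane, scaled to $B=1$, has $s<s_0$. Fix $T\le T_0$. Since $\cF$ is proper, the preimage of the segment $\{(T^{-2},\rho T^{-3}):|\rho|\le\rho_1\}$ is compact. By \eqref{gap}, so is its intersection with $\mathcal U$. Hence
\[
\deg\big(\cF,\mathcal U,(T^{-2},\rho T^{-3})\big)
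\]
is independent of $\rho\in[-\rho_1,\rho_1]$. At $\rho=0$, every brane has $s\le CT$ by Lemma \ref{l:compare}. After decreasing $T_0$, the whole fiber over $\rho=0$ therefore lies in $\mathcal U$. By Section \ref{s:degree} the degree is $1$. Thus $s_{\min}(T,\rho)<s_0$ for $T\le T_0$ and $|\rho|\le\rho_1$.

It follows that $s_{\min}\to0$ as $T\to0$ when $|\rho|<\rho_c$. For $k>3/4$, it also follows that $s_{\min}\to0$ as $(T,|\rho|)\to(0,\rho_c)$. This completes the proof of Theorem \ref{t:phase}.

For the last assertion of Theorem \ref{t:state}, apply \eqref{state} with $s=s_{\min}$, and write the positive root of the cubic as $\zeta s$. Subtracting the two equations gives
\[
\frac{\pi T}{6s}(1-\zeta^{-1})+\Gamma s^2(\zeta^2-1)=o\Big(\frac Ts+s^2\Big).
\]
The two terms on the left have the same sign, so $\zeta\to1$. \qed

\section{Discussion}\label{s:discussion}

We have shown that charged magnetic branes exist throughout their parameter space, and that their least entropy undergoes the predicted transition at $\rho_c$. We close with three remarks.

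The first concerns the constant $\Gamma$. The matched expansions of \cite[(1.4)--(1.6)]{DK4} correspond to the value $96k/\rho_c^2$. This cannot be correct for all $k>3/4$. It stays bounded as $k\downarrow3/4$, whereas \eqref{Gamma} tends to infinity by Fatou's lemma. At $k=2/\sqrt3$, the value from \cite{DK4} gives $s\approx0.34\,T^{1/3}$. The direct numerical result \cite[(3.9)]{DK3}, converted to $B=1$, is $s\approx0.29\,T^{1/3}$. A rough quadrature of \eqref{Gamma} also gives $0.29$. That quadrature is not rigorous and is not used in the proofs.

Second, uniqueness remains open. For $|\rho|\le\rho_c$ we have not excluded additional branes whose entropy stays bounded away from zero as $T\to0$. There are none when $k>1/2$ and $|\rho|$ is small. Indeed, Lemma \ref{l:compare} then makes $s$ small for every brane of low temperature, and Proposition \ref{p:state}(1) forces $s\le CT$. In that range the linear law holds for all branes. We have also not considered stability, or solutions without the symmetries of \eqref{ansatz}.

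Third, Theorem \ref{t:phase} does not cover the single density $|\rho|=\rho_c$ when $1/2<k\le3/4$. The predicted entropy exponent there is $(1-k)/k$; see \cite{ZLLL}. For these couplings the integral in \eqref{Gamma} diverges, and our argument no longer excludes Case (ii). A proof would seem to require an analysis of horizons whose electric field is not small.

\end{document}
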